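# Free-monodromic convolution is monoidal: a proof by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar, Makisumi, Riche and Williamson proved that convolution makes the free-monodromic tilting sheaves on a Kac–Moody flag variety into a monoidal category. The difficulty is the interchange law, which they deduce from mixed perverse sheaves, localization, and a long computation with dihedral Rouquier complexes. We give a short proof directly from the definitions. Its only homological input is the Koszul complex of a polynomial ring. It applies to all convolutive complexes and all realizations.

## 1. Introduction

Achar, Makisumi, Riche and Williamson [AMRW] attach to the Hecke category two categories, of *free-monodromic* and of *left-monodromic* complexes. On the *convolutive* complexes they define an operation $\hat\star$ by explicit formulas. Their main theorem underlies the modular Koszul duality of [AMRW2]. It concerns the additive subcategories of Bott–Samelson tilting sheaves, which we denote by $\mathrm{Tilt}_{\mathsf{FM}}$ and $\mathrm{Tilt}_{\mathsf{LM}}$ and recall in §5.

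**Theorem A** ([AMRW, Theorem 11.4.2]). *Fix a Kac–Moody root datum. Let $\Bbbk$ be a Noetherian integral domain of finite global dimension admitting a homomorphism $\mathbb Z'\to\Bbbk$, where $\mathbb Z'$ is $\mathbb Z$ or $\mathbb Z[\frac12]$ according to the root datum.*

1. *The operation $\hat\star$ is a bifunctor on $\mathrm{Tilt}_{\mathsf{FM}}$ and makes it a monoidal category.*
2. *It is also a bifunctor $\mathrm{Tilt}_{\mathsf{FM}}\times\mathrm{Tilt}_{\mathsf{LM}}\to\mathrm{Tilt}_{\mathsf{LM}}$ and makes $\mathrm{Tilt}_{\mathsf{LM}}$ a module category.*

**Previous work.** The hard part is the interchange law
$$(gf)\,\hat\star\,(g'f')=(g\,\hat\star\, g')(f\,\hat\star\, f').$$
Its proof occupies Chapters 8–11 of [AMRW]. That proof uses tilting mixed perverse sheaves to show that Hom spaces are free, changes scalars to $\mathbb Q$, localizes, and reduces to finite dihedral groups. There it uses Jones–Wenzl projectors to construct free-monodromic lifts of minimal Rouquier complexes.

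Riche and Vay [RV, §§1.4, 4.9] observed that the same approach, combined with [ARV], covers some further realizations. In general they take the interchange law as a hypothesis. They report that Hogancamp and Makisumi have announced a proof in full generality. I know of no written account of that work, so I cannot compare methods with it, and I claim no priority for the general statement.

**What is new.** We give an elementary, self-contained proof of the following stronger theorem, whose terms are defined in §2.

**Theorem B.** *Let $\mathcal H$ be any bigraded monoidal supercategory over a commutative ring, with chosen endomorphisms $e_1,\dots,e_r$ of the unit of bidegree $(2,2)$. Then $\hat\star$ makes the category $\mathrm{Conv}_{\mathsf{FM}}$ of all convolutive free-monodromic complexes a monoidal category, and makes $\mathrm{Conv}_{\mathsf{LM}}$ a module category over it.*

The product and its constraints are exactly those of [AMRW]. Thus Theorem B gives Theorem A, the functoriality conjecture of [AMRW, §7.7] for every realization, and the interchange hypothesis of [RV].

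The new argument is §4, which replaces Chapters 8–11 of [AMRW]. The remaining steps are formal facts also found in Chapters 6–7 there. We reprove them, so that only definitions are taken from [AMRW].

**The idea.** Convolution substitutes operators from each factor for variables of the other, and these two substitutions interfere. We instead keep the variables, calling them $\eta$ and $u$. The two factors then commute exactly. The identity
$$\nu u+\eta\mu-\eta u=\nu\mu-(\eta-\nu)(u-\mu)$$
shows that keeping the variables only tensors the convolution with a Koszul complex.

Using a Koszul complex as a kernel goes back to [BGG]. Eliminating variables in this way is familiar from matrix factorizations [KR]. The box tensor product of [LOT] is an analogous product that is functorial only up to homotopy. No result of these papers is needed.

## 2. Definitions

Let $\Bbbk$ be a commutative ring. Modules are $\mathbb Z^2$-graded, and $|a|$ denotes the first degree of $a$. Parity and signs refer to this degree. We write $[a,b]=ab-(-1)^{|a||b|}ba$, and say that $a,b$ *supercommute* if $[a,b]=0$. When a symbol such as $\delta$ denotes an endomorphism of each of several objects, the appropriate one is understood in each term.

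### The input

Let $\mathcal H$ be a *bigraded monoidal supercategory*. This is a $\Bbbk$-linear category with bigraded Hom spaces, a product $\star$ and a unit $\mathbf 1$. It satisfies the monoidal axioms with the sign rule
$$(a\star a')(b\star b')=(-1)^{|a'||b|}\,ab\star a'b'. \tag{1}$$
The associativity and unit constraints have bidegree $(0,0)$, and we suppress them. Fix $e_1,\dots,e_r\in\operatorname{End}(\mathbf 1)$ of bidegree $(2,2)$. By (1), $e_i\star 1$ and $1\star e_i$ commute with all morphisms.

In [AMRW, §4.1], $\mathcal H$ consists of the finite sequences of objects of the additive Hecke category of a realization $V$. Its morphism spaces are denoted there by $\underline{\mathrm{Hom}}_{\mathsf{BE}}$ and its product by $\underline\star$. The $e_i$ are a basis of $V^*$. Here (1) is the usual Koszul sign rule, a summand $B_{\underline w}(n)$ in position $p$ having parity $p+\ell(\underline w)+n$. For a Kac–Moody root datum, the Hecke category is that of Bott–Samelson parity complexes on the flag variety [AMRW, §§10.2–10.3].

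### Complexes

Adjoin to $\mathcal H$ exterior variables $\xi_1,\dots,\xi_r$ of bidegree $(1,2)$ and polynomial variables $y_1,\dots,y_r$ of bidegree $(0,-2)$, supercommuting with all morphisms. A morphism of the resulting category $\mathcal H[\xi,y]$ is uniquely a finite sum
$$f=f(\xi,y)=\sum_{I,\alpha}\xi_I\,a_{I,\alpha}\,y^\alpha,\qquad a_{I,\alpha}\text{ in }\mathcal H .$$
Put
$$\kappa=\sum_i(e_i\star 1)\frac{\partial}{\partial\xi_i},\qquad \Theta=\sum_i(1\star e_i)\,y_i .$$
Then $\kappa$ is an odd derivation with $\kappa^2=0$, and $\Theta$ is central.

A *free-monodromic complex* is an object $F$ with an endomorphism $\delta$ in $\mathcal H[\xi,y]$ of bidegree $(1,0)$ such that
$$\kappa\delta+\delta^2=\Theta. \tag{2}$$
The morphisms in $\mathcal H[\xi,y]$ between two such objects form a complex with differential $df=\kappa f+[\delta,f]$. Its cohomology in bidegree $(0,0)$ is the Hom space of the category $\mathsf{FM}$.

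Setting $y=0$ throughout defines the category $\mathsf{LM}$ of *left-monodromic complexes*, and a functor $\mathrm{For}:\mathsf{FM}\to\mathsf{LM}$.

A complex is *convolutive* if $\delta$ has degree at most one in the $\xi$'s and degree at most one in the $y$'s. Such complexes form full subcategories $\mathrm{Conv}_{\mathsf{FM}}$ and $\mathrm{Conv}_{\mathsf{LM}}$. For a convolutive complex, write
$$\delta=\delta^\rhd+\sum_i\xi_i\mu_i=\delta^\lhd+\sum_i\nu_i y_i ,$$
where $\delta^\rhd,\mu_i$ do not involve $\xi$, and $\delta^\lhd,\nu_i$ do not involve $y$. Then $\mu_i$ has the bidegree of $y_i$, and $\nu_i$ has that of $\xi_i$.

**Lemma 1.** *For a convolutive free-monodromic complex:*

* (a) $\mu_i\mu_j=\mu_j\mu_i$, $\ \nu_i\nu_j=-\nu_j\nu_i$, *and* $\nu_i^2=0$;
* (b) $d\mu_i=0$ *and* $d\nu_i=1\star e_i$;
* (c) $[\delta^\rhd,\mu_i]=0$, $\ \kappa\nu_i+[\delta^\lhd,\nu_i]=1\star e_i$, *and* $\kappa\delta^\lhd+(\delta^\lhd)^2=0$.

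*The statements about $\mu$ also hold in the left-monodromic case.*

*Proof.* The part of (2) quadratic in $\xi$ reads $(\sum\xi_i\mu_i)^2=0$. The part quadratic in $y$ reads $(\sum\nu_iy_i)^2=0$. Comparing coefficients gives (a). Applying $\partial/\partial\xi_i$ and $\partial/\partial y_i$ to (2) gives (b). For (c), set $\xi=0$ in $[\delta,\mu_i]=d\mu_i=0$, and set $y=0$ in $d\nu_i=1\star e_i$ and in (2). ∎

### Convolution

On a product of two objects, *unprimed symbols act on the left factor and primed symbols on the right*. Thus $a$ means $a\star1$ and $a'$ means $1\star a'$, extended linearly in $\xi,y$. By (1), unprimed symbols supercommute with primed ones. The operators
$$x_i=1\star e_i\star 1$$
commute with both kinds.

Let $f:F\to G$ and $f':F'\to G'$ be morphisms in $\mathcal H[\xi,y]$ between convolutive complexes. Define
$$f\,\hat\star\,1=f(\xi,\mu'),\qquad 1\,\hat\star\, f'=f'(\nu,y),\qquad f\,\hat\star\, f'=(f\,\hat\star\,1_{G'})(1_F\,\hat\star\, f'). \tag{3}$$
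Here $\mu'$ or $\nu$ belongs to the factor that is held fixed. By Lemma 1(a), the $\mu_i'$ satisfy the relations of the $y_i$, and the $\nu_i$ satisfy those of the $\xi_i$. So each of the substitutions $f\mapsto f\,\hat\star\,1$ and $f'\mapsto1\,\hat\star\, f'$ preserves composition and identities.

Define $F\,\hat\star\, F'$ to be the object $F\star F'$ with
$$\hat\delta\;=\;\delta^\lhd+\sum_i\nu_i\mu_i'+\delta'^{\rhd}\;=\;\delta\,\hat\star\,1+\delta'^{\rhd}\;=\;\delta^\lhd+1\,\hat\star\,\delta' . \tag{4}$$
Equivalently, $\hat\delta=\delta\,\hat\star\,1+1\,\hat\star\,\delta'-\sum\nu_i\mu_i'$. These are the definitions of [AMRW, §§6.2, 6.3, 6.6], written in a basis.

**Convention.** To treat both parts of Theorem B at once, we allow the rightmost factor of any product to be left-monodromic. One then reads $y=0$ in that factor and in the product. The proofs are unchanged, because they never use the $\nu_i$ of the rightmost factor.

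## 3. Functoriality in each variable

**Lemma 2.** *The object $F\,\hat\star\, F'$ is a convolutive complex, and*
$$d(f\,\hat\star\,1)=df\,\hat\star\,1,\qquad d(1\,\hat\star\, f')=1\,\hat\star\, df' .$$

*Proof.* Fix $F$, and consider the odd derivation $\nabla=\kappa+[\delta^\lhd,-]$. It kills the $y_i$ and the primed morphisms of $\mathcal H$. By Lemma 1(c),
$$\nabla(1\,\hat\star\,\xi_i)=\nabla\nu_i=x_i=1\,\hat\star\,\kappa\xi_i .$$
So the identity $\nabla(1\,\hat\star\, f')=1\,\hat\star\,\kappa f'$ holds on generators, and hence for all $f'$. The last expression in (4) now gives $d(1\,\hat\star\, f')=1\,\hat\star\, df'$. Together with Lemma 1(c), it also gives
$$\kappa\hat\delta+\hat\delta^2=\bigl(\kappa\delta^\lhd+(\delta^\lhd)^2\bigr)+1\,\hat\star\,(\kappa\delta'+\delta'^2)=\Theta .$$
The first expression in (4) shows that $\hat\delta$ is convolutive.

Now fix $F'$. Since $\mu'$ does not involve $\xi$, we have $\kappa(f\,\hat\star\,1)=\kappa f\,\hat\star\,1$. By Lemma 1(c), $\delta'^\rhd$ supercommutes with $f(\xi,\mu')$. The middle expression in (4) therefore gives $d(f\,\hat\star\,1)=df\,\hat\star\,1$. ∎

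## 4. The interchange law

**Proposition 3.** *Let $f:F\to G$ and $f':F'\to G'$ be closed morphisms of bidegree $(0,0)$ between convolutive complexes. Then $(f\,\hat\star\,1)(1\,\hat\star\, f')$ and $(1\,\hat\star\, f')(f\,\hat\star\,1)$ are homotopic.*

*Proof.* Fix a test complex $X$, free- or left-monodromic according as $F'$ is. For each pair $(F,F')$, let $M=M(F,F')$ be the Hom complex from $X$ to $F\,\hat\star\, F'$. Morphisms act on these spaces by postcomposition. The differential of $M$ is $d=d_0+\hat\delta$, where
$$d_0m=\kappa m-(-1)^{|m|}m\,\delta_X .$$
Note that $[d_0,g]=\kappa g$ for every morphism $g$.

**Step 1: a larger complex on which the factors commute.** Let
$$K=\Lambda[\eta_1,\dots,\eta_r]\otimes\Bbbk[u_1,\dots,u_r],$$
where $\eta_i$ and $u_i$ are new variables with the bidegrees of $\xi_i$ and $y_i$. Put $P=P(F,F')=K\otimes M$. Operators on $K$ and on $M$ act on $P$ with the Koszul sign rule. Define
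$$D=d_0+\delta(\xi,u)+\sum_i x_i\frac{\partial}{\partial\eta_i}+\delta'(\eta,y)-\sum_i\eta_iu_i .$$

Any morphisms $g$ of left factors and $g'$ of right factors give operators $g(\xi,u)$ and $g'(\eta,y)$ between the spaces $P$. By (1), *these two operators supercommute*. Moreover,
$$[D,g(\xi,u)]=(dg)(\xi,u),\qquad [D,g'(\eta,y)]=(dg')(\eta,y). \tag{5}$$
Indeed, in the first bracket only the first two terms of $D$ contribute, and they give $\kappa g$ and $[\delta,g]$. In the second only the third and fourth terms contribute, and they give $\kappa g'$ and $[\delta',g']$.

**Step 2: completing the square.** Put
$$\bar\eta_i=\eta_i-\nu_i,\qquad \bar u_i=u_i-\mu_i' .$$
By Lemma 1(a), these operators satisfy the defining relations of $K$. So each $c\in K$ gives an operator $\bar c=c(\bar\eta,\bar u)$ on $P$. By (5) and Lemma 1(b),
$$[D,\eta_i]=x_i=[D,\nu_i],\qquad [D,u_i]=0=[D,\mu_i'] .$$
Hence $D$ supercommutes with every $\bar c$.

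Let $q=-\sum\eta_iu_i\in K$. The identity $\nu_iu_i+\eta_i\mu_i'-\eta_iu_i=\nu_i\mu_i'-\bar\eta_i\bar u_i$ and (4) give
$$D=d+\bar q+\sum_i x_i\frac{\partial}{\partial\eta_i}. \tag{6}$$
Define
$$\Phi:K\otimes M\to P,\qquad \Phi(c\otimes m)=\bar c\,(1\otimes m).$$
For a monomial $c$, this equals $c\otimes m$ plus terms of lower polynomial degree in $\eta,u$. So $\Phi$ is bijective. The last term of (6) kills $1\otimes m$, and therefore
$$D\Phi(c\otimes m)=(-1)^{|c|}\,\bar c\,D(1\otimes m)=\Phi\bigl(qc\otimes m+(-1)^{|c|}c\otimes dm\bigr).$$
Thus $D^2=0$, and $\Phi$ is an isomorphism of complexes $(K,q)\otimes(M,d)\cong(P,D)$.

The Koszul complex $(K,q)$ is the tensor product of the complexes
$$\Bbbk[u_i]\xrightarrow{\;-\eta_iu_i\;}\eta_i\,\Bbbk[u_i].$$
Each of these is the direct sum of $\Bbbk\eta_i$ and a contractible complex. So $K$ is the direct sum of $\Bbbk\omega$, where $\omega=\eta_1\cdots\eta_r$, and a contractible complex spanned by the other monomials. Let $\varepsilon:K\to\Bbbk$ take the coefficient of the monomial $\omega$. Then the maps
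$$\iota:M\to P,\quad \iota(m)=\bar\omega\,(1\otimes m),\qquad\qquad \pi=(\varepsilon\otimes1)\,\Phi^{-1}:P\to M$$
induce mutually inverse isomorphisms on cohomology, with a shift of degree.

**Step 3: comparing the actions.** We claim that
$$f'(\eta,y)\circ\iota=\iota\circ(1\,\hat\star\, f'),\qquad \pi\circ f(\xi,u)=(f\,\hat\star\,1)\circ\pi. \tag{7}$$

The $\bar\eta_i$ supercommute with $\eta_j,\nu_j,y_j$ and with all primed morphisms. Also $(\eta_i-\nu_i)\bar\omega=0$. Since $f'$ is even,
$$f'(\eta,y)\,\bar\omega=f'(\nu,y)\,\bar\omega=\bar\omega\,f'(\nu,y).$$
This is the first identity.

To compute $\pi$, write $\eta_Iu^\alpha\otimes m=(\bar\eta+\nu)_I(\bar u+\mu')^\alpha(1\otimes m)$ and expand. All these operators supercommute, and taking the coefficient of $\bar\omega$ gives
$$\pi(\eta_Iu^\alpha\otimes m)=\begin{cases}(\mu')^\alpha m&\text{if }\eta_I=\omega,\\ 0&\text{otherwise.}\end{cases}$$
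So $\pi u_i=\mu_i'\pi$. Moreover, $\pi$ commutes with even unprimed morphisms of $\mathcal H[\xi]$, because $\mu'$ does. Since $f$ is a polynomial in $y$ with such coefficients, the second identity follows.

**Step 4: conclusion.** By (5), $f(\xi,u)$ and $f'(\eta,y)$ are chain maps. By (7), the isomorphisms $H(M)\cong H(P)$ identify $f\,\hat\star\,1$ with the first and $1\,\hat\star\, f'$ with the second. These chain maps commute, by Step 1. So the two composites in the proposition induce the same map
$$H(M(F,F'))\to H(M(G,G')).$$
Take $X=F\,\hat\star\, F'$ and evaluate on the class of the identity. ∎

## 5. Proofs of the theorems

### Proof of Theorem B

*Bifunctoriality.* By Lemma 2, $\hat\star$ descends to homotopy classes and is a functor in each variable. By Proposition 3, for composable classes we have
$$\begin{aligned}(gf)\,\hat\star\,(g'f')&=(g\,\hat\star\,1)(f\,\hat\star\,1)(1\,\hat\star\, g')(1\,\hat\star\, f')\\&=(g\,\hat\star\,1)(1\,\hat\star\, g')(f\,\hat\star\,1)(1\,\hat\star\, f')=(g\,\hat\star\, g')(f\,\hat\star\, f').\end{aligned}$$

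*Associativity.* Consider three factors $F,G,H$, and label each operator by the factor on which it acts. Regard $\mu_i$ as a polynomial in $y$, and $\nu_i$ as a polynomial in $\xi$. Reading off coefficients in (4) gives
$$\mu_i^{G\hat\star H}=\mu_i^G(\mu^H),\qquad \nu_i^{F\hat\star G}=\nu_i^G(\nu^F).$$
Hence, for morphisms $f,g,h$ in the first, second and third factor respectively,
$$\begin{aligned}
(f\,\hat\star\,1)\,\hat\star\,1&=f\bigl(\xi,\mu^G(\mu^H)\bigr)=f\,\hat\star\,(1\,\hat\star\,1),\\
(1\,\hat\star\, g)\,\hat\star\,1&=g(\nu^F,\mu^H)=1\,\hat\star\,(g\,\hat\star\,1),\\
(1\,\hat\star\,1)\,\hat\star\, h&=h\bigl(\nu^G(\nu^F),y\bigr)=1\,\hat\star\,(1\,\hat\star\, h).
\end{aligned}$$
By (4), both $(F\,\hat\star\, G)\,\hat\star\, H$ and $F\,\hat\star\,(G\,\hat\star\, H)$ have differential
$$\delta_F^\lhd+\delta_G(\nu^F,\mu^H)+\delta_H^\rhd .$$
So the associator of $\mathcal H$ is an isomorphism between these complexes, natural in each variable.

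*Unit.* Let $\theta=\sum\xi_iy_i$ and $\widetilde{\mathcal T}_\varnothing=(\mathbf 1,\theta)$. On $\mathbf 1$ we have $\theta^2=0$ and $\kappa\theta=\Theta$, so this is a convolutive complex. It has $\mu_i=y_i$, $\nu_i=\xi_i$ and $\delta^\lhd=\delta^\rhd=0$. By (3) and (4), convolution with it changes neither morphisms nor differentials. So the unit constraints of $\mathcal H$ are natural isomorphisms for $\hat\star$.

*Coherence.* All the constraints are morphisms of $\mathcal H$, and $\hat\star$ agrees with $\star$ on such morphisms. The pentagon and triangle axioms therefore follow from those of $\mathcal H$.

By the convention of §2, this proves the module statement as well. ∎

### Proof of Theorem A

Take $\mathcal H$ to be the category of sequences in the Hecke category, as in §2. We recall the definition of the tilting objects [AMRW, §§5.3.2, 10.5].

For a simple reflection $s$, let $\xi_s$ and $y_s$ be the linear forms in $\xi$ and $y$ given by $\alpha_s$ and $\alpha_s^\vee$. Let $b:B_\varnothing\to B_s$ and $b^*:B_s\to B_\varnothing$ be the dot morphisms. The free-monodromic complex $\widetilde{\mathcal T}_s$ is the sequence $(B_\varnothing(-1),B_s,B_\varnothing(1))$, in positions $-1,0,1$, with
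$$\delta=\begin{pmatrix}\theta&0&0\\ b&\theta-\xi_sy_s&b\,y_s\\ -\xi_s&b^*&\theta-\xi_sy_s\end{pmatrix}.$$
It is visibly convolutive. For a word $\underline w=(s_1,\dots,s_k)$, put
$$\widetilde{\mathcal T}_{\underline w}=\widetilde{\mathcal T}_{s_1}\,\hat\star\cdots\hat\star\,\widetilde{\mathcal T}_{s_k},\qquad \mathcal T_{\underline w}=\mathrm{For}(\widetilde{\mathcal T}_{\underline w}).$$
Then $\mathrm{Tilt}_{\mathsf{FM}}\subset\mathrm{Conv}_{\mathsf{FM}}$ and $\mathrm{Tilt}_{\mathsf{LM}}\subset\mathrm{Conv}_{\mathsf{LM}}$ are the full subcategories of finite direct sums of the objects $\widetilde{\mathcal T}_{\underline w}\langle n\rangle$ and $\mathcal T_{\underline w}\langle n\rangle$ respectively. The Tate twist $\langle n\rangle$ shifts only the second degree and leaves $\delta$ unchanged.

Formula (4) is compatible with direct sums and Tate twists, and it gives $\mathrm{For}(F\,\hat\star\, G)=F\,\hat\star\,\mathrm{For}(G)$. By associativity,
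$$\widetilde{\mathcal T}_{\underline v}\langle m\rangle\,\hat\star\,\widetilde{\mathcal T}_{\underline w}\langle n\rangle\cong\widetilde{\mathcal T}_{\underline v\,\underline w}\langle m+n\rangle,\qquad \widetilde{\mathcal T}_{\underline v}\langle m\rangle\,\hat\star\,\mathcal T_{\underline w}\langle n\rangle\cong\mathcal T_{\underline v\,\underline w}\langle m+n\rangle .$$
Thus $\mathrm{Tilt}_{\mathsf{FM}}$ contains the unit and is closed under $\hat\star$, and its action preserves $\mathrm{Tilt}_{\mathsf{LM}}$. Both subcategories are full, so the structures of Theorem B restrict to them. ∎
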